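\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the square-root bound for Kobayashi lengths\\ on punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
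Let $B_0$ be a hyperbolic surface obtained from a compact Riemann surface by deleting finitely many disjoint closed disks, and let $\alpha$ be a nontrivial loop in $B_0$. Dolce proved that, whichever $s$ points are removed from $B_0$, some loop in the class of $\alpha$ avoids them and has Kobayashi length $O(\sqrt{s+1})$ in the punctured surface. We give a proof of less than a page, valid on every hyperbolic Riemann surface. In a suitable coordinate on the universal cover, $\alpha$ is represented by the horizontal segments of a rectangle, and their mean length is bounded by an elementary integral in the plane. The same integral gives Dolce's counting and height bounds for generalized integral points on abelian varieties, by an argument carried out over a single disk of the base.
\end{abstract}
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a short proof of the main theorem of \cite{Dolce}, which bounds the Kobayashi length of a homotopy class on a punctured surface in terms of the number of punctures alone. We begin with that theorem and compare the two proofs. We then turn to its arithmetic consequences, whose proofs also become shorter. The bounds themselves are Dolce's; our contribution is the way they are obtained.

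\subsection{Kobayashi lengths on punctured surfaces}\label{sec:intro-lengths}
Let $B_0$ be a connected hyperbolic Riemann surface. The case treated in \cite{Phung,Dolce} is
\begin{equation}\label{eq:bordered}
B_0=B\setminus(\overline\Delta_1\sqcup\dots\sqcup\overline\Delta_t),\qquad t\ge0,
\end{equation}
where $B$ is a compact connected Riemann surface and the $\overline\Delta_i$ are closed topological disks with piecewise-$C^1$ boundary. Given a finite set $S\subset B_0$, write $\ell_S$ for the Kobayashi length in $B_0\setminus S$. Given a homotopically nontrivial loop $\alpha$ in $B_0$, let $\Gamma_S^\alpha$ consist of the piecewise-$C^1$ loops that avoid $S$ and are freely homotopic to $\alpha$ in $B_0$. The homotopy is allowed to cross $S$. The quantity to be estimated is
\[
L(\alpha,s)=\sup_{\#S\le s}\ \inf_{\gamma\in\Gamma_S^\alpha}\ell_S(\gamma).
\]

\begin{mainthm}\label{thm:length}
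There is a constant $C>0$, depending only on $B_0$ and $\alpha$, such that
\[
L(\alpha,s)\le C\sqrt{s+1}\qquad\text{for all integers }s\ge0.
\]
\end{mainthm}

For the surfaces \eqref{eq:bordered}, Phung obtained the estimates $c\sqrt s/\log(s+2)\le L(\alpha,s)\le C(s+1)$ and asked for the growth exponent \cite[Theorems~B and~C, Question~1.4]{Phung}. Dolce proved Theorem~\ref{thm:length} for these surfaces \cite[\S1.1]{Dolce} and concluded that $\log L(\alpha,s)/\log s\to1/2$.

Dolce's proof takes place on the surface. It fixes a Riemannian metric, compares metric balls with coordinate disks, and estimates the distribution function of the ratio between the Kobayashi metric and the fixed one. It then averages over the parallels of a loop in Fermi coordinates. This requires the loop to be simple. A general class is therefore written as a word in simple generators, which are adjusted to share a tangent direction and then moved simultaneously so as to keep a common base point. Compact surfaces need a further reduction.

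We keep two ideas from that proof. One is to average over a family of loops, as in the classical length--area method \cite[Chapter~4]{Ahlfors}. The other, which Dolce takes from Phung, is to bound the Kobayashi metric by the inverse of the distance to the punctures. The simplification comes from observing that the loops in the family need not be simple or disjoint. It is enough that they are the images of parallel segments under a holomorphic map of bounded multiplicity, and the universal covering provides such a map for every class. The problem thus moves to a Euclidean rectangle, where a single pointwise inequality finishes it. The background metric, the Fermi coordinates, the generators, the base points and the separate compact case all disappear. The complete proof is in \S\ref{sec:growth}; the only substantial theorem it quotes is uniformization.

\subsection{Generalized integral points}\label{sec:intro-integral}
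Let $B_0$ be as in \eqref{eq:bordered} and put $K=\CC(B)$. The arithmetic setting of \cite{Phung,Dolce} is the following.

\medskip
\noindent\texttt{(P)} We are given an $n$-dimensional abelian variety $A$ over $K$ and a nonzero reduced effective divisor $D$ on $A$. We fix a normal, proper and flat model $f\colon\mathcal A\to B$, and denote by $\mathcal D$ the closure of $D$ and by $\Sing(f)$ the set of points with singular fibre. The hypotheses are:
\begin{enumerate}[(i)]
\item $\mathcal A$ is an abelian scheme over $U=B\setminus\Sing(f)$, the removed disks cover $\Sing(f)$, and each of them contains at most one point of $\Sing(f)$;
\item $B_0$ is hyperbolic;
\item no translate of a nonzero abelian subvariety of $A_{\overline K}$ lies in $D_{\overline K}$.
\end{enumerate}

Each $P\in A(K)$ extends to a section $\sigma_P$ of $f$. Phung's \emph{generalized integral points} are the elements of
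\[
I(s,B_0)=\bigl\{P\in A(K):\ \sigma_P(b)\in\mathcal D\text{ for at most $s$ points }b\in B_0\bigr\}.
\]
The geometric Lang--Vojta conjecture predicts, outside an exceptional set, a height bound linear in the number of points of $B$ above which $\sigma_P$ meets $\mathcal D$. Such bounds go back to Hindry--Silverman \cite{HS} for elliptic curves and to Buium \cite{Buium} for abelian varieties with zero trace. In the definition of $I(s,B_0)$, only the points of $B_0$ are counted.

\subsection{Consequences for counting and heights}\label{sec:intro-applications}
Let $T_A\subset A(K)$ be the image of the complex points of the trace $\Tr_{K/\CC}(A)$. By the Lang--N\'eron theorem \cite{Conrad}, the group $M=A(K)/T_A$ is finitely generated. Put $r=\rk M$, let $I(s,B_0)/T_A$ denote the image of $I(s,B_0)$ in $M$, and let $k$ be the least number of generators of $\pi_1(B_0)$. Using Parshin's cocycle method \cite{Parshin}, Phung bounded this image by $O((s+1)^{2nk})$ \cite[Theorem~A]{Phung}. Dolce improved the result as follows \cite[\S1.3]{Dolce}.

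\begin{mainthm}\label{thm:count}
In setting \texttt{(P)} one has $r\le2nk$, and there is a constant $m>0$ such that, for all $s\ge0$,
\[
\#\bigl(I(s,B_0)/T_A\bigr)\le m(s+1)^{r/2}\le m(s+1)^{nk}.
\]
\end{mainthm}

\begin{maincor}\label{cor:height}
In setting \texttt{(P)}, let $\widehat h_{\mathcal L}$ be the canonical height of a symmetric ample line bundle $\mathcal L$ on $A$. Then $\widehat h_{\mathcal L}(P)=O(s+1)$ for $P\in I(s,B_0)$. If $\mathcal D$ is Cartier, then also $\deg_B\sigma_P^*\mathcal D=O(s+1)$. The implied constants do not depend on $s$ or $P$.
\end{maincor}

The proof in \cite{Dolce} uses a version of Theorem~\ref{thm:length} for several loops with a common base point, followed by displacement estimates in the universal cover of the total space. In \S\ref{sec:integral} we replace these steps by integrating the derivative of the Betti coordinates of $\sigma_P$ over one disk. This defines a norm on $M\otimes\RR$, and the lemma behind Theorem~\ref{thm:length} bounds it directly. The idea of measuring a point over a single disk, and of combining this with Brody's lemma, is due to Xie and Yuan \cite{XY}; our norm is an $L^1$ variant of their canonical partial height. Gao \cite{Gao} has recently used partial heights and Nevanlinna theory to prove much finer $abc$ inequalities for abelian varieties, without hypothesis (iii). We do not use his results.

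\section{The length estimate}\label{sec:length}

\subsection{The Kobayashi metric}
We write $\Delta(a,R)$ for the open Euclidean disk in $\CC$ with centre $a$ and radius $R$. The Kobayashi--Royden metric of $B_0\setminus S$ is
\begin{equation}\label{eq:kob}
\kappa_S(b,v)=\inf\bigl\{2/R:\ \text{some holomorphic }u\colon\Delta(0,R)\to B_0\setminus S\text{ has }u(0)=b,\ u'(0)=v\bigr\},
\end{equation}
and $\ell_S(\gamma)=\int\kappa_S(\gamma(x),\gamma'(x))\,dx$. For a finite set $Z\subset\CC$ and $z=x+iy\in\CC$, put
\[
\delta_Z(z)=\min\{1,\dist(z,Z)\},
\]
with $\delta_\varnothing=1$.

\subsection{Growth of loop lengths}\label{sec:growth}
The square root comes from the following lemma. Its proof is the familiar splitting of a potential into near and far parts, as in \cite{Hedberg}.

\begin{lem}\label{lem:plane}
If $Q\subset\CC$ is a compact set of area $|Q|$ and $Z\subset\CC$ is finite, then
\[
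\int_Q\frac{dx\,dy}{\delta_Z(z)}\le(|Q|+2\pi)\sqrt{\#Z+1}.
\]
\end{lem}
\begin{proof}
Put $\varepsilon=1/\sqrt{\#Z+1}\le1$. For $z\notin Z$, either $\delta_Z(z)\ge\varepsilon$, or $\delta_Z(z)=|z-p|<\varepsilon$ for some $p\in Z$. Hence
\[
\frac1{\delta_Z(z)}\le\frac1\varepsilon+\sum_{p\in Z}\frac{\mathbf 1_{\Delta(p,\varepsilon)}(z)}{|z-p|}.
\]
In polar coordinates, each summand has integral $2\pi\varepsilon$ over $\CC$. The integral in the statement is therefore at most $|Q|/\varepsilon+2\pi\varepsilon\,\#Z\le(|Q|+2\pi)/\varepsilon$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:length}.}
\emph{Step 1: A rectangle of loops.}
The universal cover of $B_0$ is the upper half-plane. Let $g$ be the deck transformation taking the initial point of a lift of $\alpha$ to its endpoint. Every path from a point $w$ to $gw$ then projects to a loop freely homotopic to $\alpha$. As $g$ has no fixed point, it is conjugate in $\mathrm{PSL}_2(\RR)$ to $w\mapsto w\pm1$ or to $w\mapsto aw$ with $a>1$. In the latter case, take $\log w$ as the coordinate. The universal cover is now a horizontal half-plane or strip, and $g$ is a real translation. After an affine change of coordinate, the covering map $\phi$ is defined on an open set containing $\{-1\le\operatorname{Im}z\le2\}$, and $g(z)=z+\tau$ with $\tau>0$. Thus all the loops
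\[
\gamma_y(x)=\phi(x+iy)\qquad(0\le x\le\tau),\qquad y\in[0,1],
\]
are freely homotopic to $\alpha$ in $B_0$. Put $Q=[0,\tau]\times[0,1]$ and $Q'=[-1,\tau+1]\times[-1,2]$. By compactness, $Q'$ is covered by a finite number $N$ of open sets on each of which $\phi$ is injective. The numbers $\tau$ and $N$ have been chosen using only $B_0$ and $\alpha$.

\medskip\noindent\emph{Step 2: Averaging.}
Let $S\subset B_0$ with $\#S\le s$, and put $Z=Q'\cap\phi^{-1}(S)$, so that $\#Z\le Ns$. For $z\in Q\setminus Z$, the disk $\Delta(z,\delta_Z(z))$ lies in $Q'\setminus Z$, so $\phi$ maps it into $B_0\setminus S$. Taking $u(\zeta)=\phi(z+\zeta)$ in \eqref{eq:kob} gives
\[
\kappa_S(\phi(z),\phi'(z))\le\frac2{\delta_Z(z)}.
\]
For all but finitely many $y\in[0,1]$, the segment $[0,\tau]\times\{y\}$ misses $Z$. For these $y$ we have $\gamma_y\in\Gamma_S^\alpha$, and so
\[
\inf_{\gamma\in\Gamma_S^\alpha}\ell_S(\gamma)\le\ell_S(\gamma_y)\le\int_0^\tau\frac{2\,dx}{\delta_Z(x+iy)}.
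\]
Integrate the outer inequality over $y\in[0,1]$ and apply Lemma~\ref{lem:plane}:
\[
\inf_{\gamma\in\Gamma_S^\alpha}\ell_S(\gamma)\le2(\tau+2\pi)\sqrt{Ns+1}.
\]
The right-hand side does not depend on $S$. The theorem follows with $C=2(\tau+2\pi)\sqrt N$.\qed

\section{Counting generalized integral points}\label{sec:integral}
This section is not needed for Theorem~\ref{thm:length}. We work in setting \texttt{(P)} and fix a Hermitian metric $h$ on the complex manifold $\mathcal A_U=f^{-1}(U)$.

\subsection{A derivative bound over one disk}
We use two classical results.
\begin{itemize}
\item \emph{Brody's lemma} (\cite{Brody}, \cite[Lemma~7.2.1]{NW}). Suppose that holomorphic maps $u_\nu$ from $\Delta(0,1)$ to a Hermitian manifold take values in a fixed compact set and satisfy $|u_\nu'(0)|\to\infty$. Then a subsequence, precomposed with suitable holomorphic maps $\Delta(0,R_\nu)\to\Delta(0,1)$ with $R_\nu\to\infty$, converges locally uniformly to a nonconstant holomorphic map defined on $\CC$.
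\item \emph{Green's theorem} (\cite{Green}, \cite[Theorem~7.3.8]{NW}). Let $E$ be a hypersurface in a complex abelian variety $X$ containing no translate of a nonzero abelian subvariety. Then every holomorphic map from $\CC$ to $E$ or to $X\setminus E$ is constant.
\end{itemize}
The next lemma is a local form of the Brody--Green comparison used in \cite{Phung,Dolce}. Since one good fibre suffices, the removed disks need not be enlarged to absorb the bad ones.

\begin{lem}\label{lem:disk}
There are a coordinate disk $V\subset B_0$ and a constant $c>0$ such that every holomorphic map $u\colon\Delta(0,R)\to f^{-1}(V)\setminus\mathcal D$ satisfies $|u'(0)|_h\le c/R$.
\end{lem}
\begin{proof}
We choose the centre of $V$ by a standard argument (compare \cite[Lemma~2.1]{Vial}). The curve $U$, the abelian scheme $\mathcal A_U$ and its divisor $\mathcal D\cap\mathcal A_U$ are defined over a countable algebraically closed field $F\subset\CC$. Pick $b\in B_0$ outside the countable set $U(F)$. Evaluation at $b$ embeds the function field $F(U)$ in $\CC$. The fields $\CC$ and $\overline K$ are then algebraically closed extensions of $F(U)$ of the same transcendence degree, namely the continuum, so they are isomorphic over $F(U)$. Such an isomorphism carries $(A_{\overline K},D_{\overline K})$ to $(\mathcal A_b,\mathcal D_b)$. By (iii), Green's theorem applies to the latter pair.

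Suppose that the assertion fails for a sequence of coordinate disks $V_\nu$ shrinking to $b$. After rescaling we get maps $u_\nu\colon\Delta(0,1)\to f^{-1}(V_\nu)\setminus\mathcal D$ with $|u_\nu'(0)|_h\to\infty$. As $f$ is proper, Brody's lemma yields a nonconstant map $u\colon\CC\to\mathcal A_b$ that is a locally uniform limit of maps avoiding $\mathcal D$. In the manifold $\mathcal A_U$, the divisor $\mathcal D$ is locally given by one equation. By Hurwitz's theorem, the closed set $u^{-1}(\mathcal D)$ is therefore open. So $u(\CC)$ lies in $\mathcal D_b$ or in its complement, contrary to Green's theorem.
\end{proof}

\subsection{Betti coordinates}
Let $\Lambda$ be the local system of period lattices $H_1(\mathcal A_b,\ZZ)$ on $U$, and put $\Lambda_\RR=\Lambda\otimes\RR$. Over a disk $W\subset U$, a basis of $\Lambda$ consists of holomorphic sections $\omega_1,\dots,\omega_{2n}$ of $\Lie(\mathcal A_U/U)$. Writing the points of $\mathcal A_b$ as $\exp\sum_j\beta_j\omega_j(b)$ with $\beta_j\in\RR$ defines the Betti map
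\[
\beta\colon f^{-1}(W)\longrightarrow\RR^{2n}/\ZZ^{2n},
\]
which is real-analytic and is a group isomorphism on each fibre; see \cite[\S2]{CGHX}. For $P\in A(K)$, the forms $d(\beta\circ\sigma_P)$ glue to a closed real-analytic $1$-form $\theta_P$ on $U$ with values in $\Lambda_\RR$.

The map $P\mapsto\theta_P$ is additive, and it vanishes on $T_A$. Indeed, the trace map extends to a homomorphism of abelian schemes $\Tr_{K/\CC}(A)\times U\to\mathcal A_U$. In Betti coordinates this is given by a constant integer matrix, so it sends constant sections to sections with constant Betti coordinates. We therefore obtain a linear map $v\mapsto\theta_v$ on $M_\RR=M\otimes\RR$.

The following is Parshin's injectivity statement (\cite{Parshin}, \cite[Proposition~7.2]{Phung}). We prove it by the divisibility argument that also appears in \cite[\S3.1]{Dolce}.

\begin{lem}\label{lem:injective}
The map $M_\RR\to H^1(U,\Lambda_\RR)$, $v\mapsto[\theta_v]$, is injective. In particular, $r\le2nk$.
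\end{lem}
\begin{proof}
The differences of local holomorphic logarithms of $\sigma_P$ define a class $\Psi(P)\in H^1(U,\Lambda)$, additive in $P$. Read in the bases $(\omega_j)$, these logarithms are local primitives of $\theta_P$. Hence the image of $\Psi(P)$ in $H^1(U,\Lambda)\otimes\RR=H^1(U,\Lambda_\RR)$ is the de Rham class $[\theta_P]$.

If $\Psi(P)=0$, then $\sigma_P$ has a holomorphic logarithm $\lambda$ on all of $U$. For every integer $q\ge1$, the map $\exp(\lambda/q)$ is a section of the finite \'etale cover $[q]^{-1}(\sigma_P(U))\to U$. Its image is a connected component of this algebraic curve, of degree one over $U$, so the section is algebraic. Thus $P\in qA(K)$ for all $q$, and $P$ maps to zero in the lattice $M/M_{\mathrm{tors}}$. It follows that $\Psi$ is injective on the subgroup of $A(K)$ generated by lifts of a basis of this lattice. Tensoring with $\RR$ gives the first assertion.

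By (i), every loop in $U$ can be pushed off the removed disks, so $\pi_1(U)$ is a quotient of $\pi_1(B_0)$ and is generated by $k$ elements. A $1$-cocycle of this group with values in $\RR^{2n}$ is determined by its values on the generators. Hence $r\le\dim H^1(U,\Lambda_\RR)\le2nk$.
\end{proof}

\subsection{The Mordell--Weil lattice and heights}
Identify the disk $V$ of Lemma~\ref{lem:disk} with $\Delta(0,2)$, let $Q\subset V$ be the closed unit disk, and fix a basis of $\Lambda$ over $V$. Then $\theta_v(z)$ is a real-linear map $\CC\to\RR^{2n}$, whose operator norm we denote by $|\theta_v(z)|$. Put
\[
\|v\|=\int_Q|\theta_v(z)|\,dx\,dy\qquad(v\in M_\RR).
\]
This is a norm. Indeed, if $\|v\|=0$, then $\theta_v$ vanishes on $Q$, hence on $U$ by analyticity, and $v=0$ by Lemma~\ref{lem:injective}. For $P\in A(K)$ we write $\|P\|$ for the norm of its image in $M_\RR$.

\begin{prop}\label{prop:norm}
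There is a constant $C>0$ such that $\|P\|\le C\sqrt{s+1}$ for all $s\ge0$ and all $P\in I(s,B_0)$.
\end{prop}
\begin{proof}
The set $Z=\{z\in V:\sigma_P(z)\in\mathcal D\}$ has at most $s$ elements. For $z\in Q\setminus Z$, the section $\sigma_P$ maps $\Delta(z,\delta_Z(z))$ into $f^{-1}(V)\setminus\mathcal D$. Let $c'$ bound the norm of $d\beta$ on the compact set $f^{-1}(Q)$. By Lemma~\ref{lem:disk},
\[
|\theta_P(z)|\le c'\,|\sigma_P'(z)|_h\le\frac{cc'}{\delta_Z(z)}.
\]
Lemma~\ref{lem:plane} now gives $\|P\|\le3\pi cc'\sqrt{s+1}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:count}.}
A ball of radius $C\sqrt{s+1}$ in $M_\RR$ contains $O((s+1)^{r/2})$ points of the lattice $M/M_{\mathrm{tors}}$, and each of them has $\#M_{\mathrm{tors}}$ lifts to $M$. The theorem follows from Proposition~\ref{prop:norm} and Lemma~\ref{lem:injective}.\qed

\paragraph{Proof of Corollary~\ref{cor:height}.}
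The canonical height is induced by a quadratic form on the finite-dimensional space $M_\RR$ \cite[\S9]{Conrad}. So $\widehat h_{\mathcal L}(P)=O(\|P\|^2)=O(s+1)$ by Proposition~\ref{prop:norm}. If $\mathcal D$ is Cartier, then $P\mapsto\deg_B\sigma_P^*\mathcal O(\mathcal D)$ is a Weil height for $\mathcal O_A(D)$. Choose $a\ge1$ with $\mathcal L^{\otimes a}(-D)$ ample. Heights of ample bundles are bounded below, whence
\[
\deg_B\sigma_P^*\mathcal D\le a\,\widehat h_{\mathcal L}(P)+O(1)=O(s+1).\tag*{\qed}
\]

\begin{rem}
The shape of $B_0$ entered this section only through the inequality $r\le2nk$. The bound $O((s+1)^{r/2})$ and the height bounds hold, with the same proofs, when $B_0$ is any nonempty open subset of $U$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V.~Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, 1973.

\bibitem{Brody} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

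\bibitem{Buium} A.~Buium, \emph{The $abc$ theorem for abelian varieties}, Internat. Math. Res. Notices (1994), no.~5, 219--233.

\bibitem{CGHX} S.~Cantat, Z.~Gao, P.~Habegger and J.~Xie, \emph{The geometric Bogomolov conjecture}, Duke Math. J. \textbf{170} (2021), 247--277.

\bibitem{Conrad} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006), 37--108.

\bibitem{Dolce} P.~Dolce, \emph{Kobayashi length bounds on bordered surfaces and generalized integral points on abelian varieties}, arXiv:2603.24193, 2026.

\bibitem{Gao} G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379, 2026.

\bibitem{Green} M.~Green, \emph{Holomorphic maps to complex tori}, Amer. J. Math. \textbf{100} (1978), 615--620.

\bibitem{Hedberg} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

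\bibitem{HS} M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{NW} J.~Noguchi and J.~Winkelmann, \emph{Nevanlinna theory in several complex variables and Diophantine approximation}, Grundlehren Math. Wiss. 350, Springer, 2014.

\bibitem{Parshin} A.~N.~Parshin, \emph{Finiteness theorems and hyperbolic manifolds}, in: The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 163--178.

\bibitem{Phung} X.~K.~Phung, \emph{Generalized integral points on abelian varieties and the Geometric Lang--Vojta conjecture}, arXiv:1912.02932.

\bibitem{Vial} C.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013), 1521--1553.

\bibitem{XY} J.~Xie and X.~Yuan, \emph{Partial heights, entire curves, and the geometric Bombieri--Lang conjecture}, arXiv:2305.14789.

\end{thebibliography}
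\end{document}
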